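\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\diam}{diam}
\biboptions{authoryear}

\begin{document}
\begin{frontmatter}
\title{Ambiguity aversion as a route to unavoidable chaos in oligopoly games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantity dynamics is studied in linear Cournot oligopolies whose firms maximize worst-case profits. No particular adjustment rule is imposed: outputs, or shared forecasts of outputs, move towards best replies at arbitrary speeds, which may depend on the firm, the date and the history. If firms maximize expected profits, all these processes converge in the markets considered. With ambiguity aversion and at least ten firms, an open and dense set of markets makes all continuous processes of this kind topologically chaotic at once, including naive expectations, adaptive expectations and fictitious play. Moreover, from an open set of initial conditions, all processes can be made to trace any prescribed continuous map. Four firms suffice, in a dense set of markets, for continuous-time and damped adjustment. Hence there are four-player games in which every uncoupled dynamic has positive topological entropy, which strengthens the conclusion of Hart and Mas-Colell from non-convergence to chaos. The number four is sharp: with at most three firms and finitely many demand scenarios, an uncoupled dynamic with zero entropy exists.
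\end{abstract}
\end{frontmatter}

\section{Introduction}

A firm faces ambiguity when it regards several demand functions as possible and is unwilling to weight them by a single prior. In the maxmin model of \cite{GS}, such a firm ranks outputs by their worst-case profit. \cite{RG} discovered that this attitude can make a linear Cournot duopoly chaotic. Their firms have naive expectations and jump to the best reply in every period. They ask what happens with adaptive expectations, with more firms and with more worst cases.

Behind these questions lies an objection that applies to chaotic oligopoly models since \cite{Rand}. Chaos may be a property of the adjustment rule rather than of the market, and firms that adjust more cautiously, or at different speeds, may remove it. The current paper shows that there are markets in which they cannot, and that arbitrarily small ambiguity produces such markets.

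Specifically, we consider all processes in which each output, or a shared forecast of it, moves towards the best reply. Each demand scenario, taken alone, gives a market in which all these processes converge. Under ambiguity aversion we obtain three results.
\begin{itemize}
\item[(i)] Fix any continuous map of a $d$-dimensional cube and any precision. With $n\ge 6d+4$ firms, an open and dense set of markets forces every process to trace that map from an open set of initial conditions. In particular, for $n\ge10$, all continuous processes are chaotic in an open and dense set of markets (Theorem \ref{T1}).
\item[(ii)] For interval maps, four firms suffice in a dense set of markets, provided that adjustment is damped or takes place in continuous time (Theorem \ref{T2}).
\item[(iii)] An uncoupled dynamic with zero topological entropy in all markets with finitely many scenarios exists if and only if $n\le3$ (Theorem \ref{T3}).
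\end{itemize}

Earlier work falls into three groups. The first finds chaos for a specified rule or family of rules. For oligopolies see, e.g., \cite{Puu}, \cite{Kopel} and \cite{CLP}, and for finite games see \cite{SAF}, \cite{vSS} and \cite{PGLM}. The second shows that a specified solution concept or rule can generate arbitrary dynamics as the game varies, see \cite{DM} and \cite{AFP}. The third treats whole classes of rules and concludes that they fail to converge, see \cite{HS}, \cite{HM03}, \cite{MPPS} and \cite{SFJP}. Our results combine the conclusions of the first two groups with the generality of the third. To the best of our knowledge, no game was known to be chaotic under all uncoupled dynamics. On numerical grounds, \cite{GF} conjectured that some games drive every learning algorithm to high-dimensional chaos. Theorem \ref{T1} gives a version of this statement for the present class of processes.

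Two limits should be stated at the outset. First, chaos is meant in the topological sense, and it may coexist with stable equilibria. Second, rules that use memory to search for an equilibrium, as in \cite{HM06}, are not covered.

The proofs borrow three ideas. Worst-case payoffs have kinks, see \cite{DW}, and we use them to prescribe best replies. A flow can iterate a map by passing a rounded value between two registers, see \cite{Bra}. A circuit can be made independent of the speeds of its components if each operation waits for the previous one to finish, see \cite{MB}. The difficulty here is that the stored values are real numbers and that a best reply cannot depend on the firm's own output.

The paper is organized as follows. Section \ref{S2} introduces markets, processes and a criterion for chaos. Section \ref{S3} treats firms that maximize expected profits. Section \ref{S4} contains the three theorems. Section \ref{S5} concludes. \ref{App} proves two technical properties.

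\section{Model setup and preliminary results}\label{S2}

Each of $n$ firms chooses an output $x_i\in[0,1]$. A \emph{scenario} for firm $i$ is an inverse demand function, net of marginal cost,
\begin{equation}\label{scen}
p(x)=a-bx_i-\sum_{j\ne i}\gamma_jx_j,\qquad \gamma_j>0,\qquad \sum_{j\neq i}\gamma_j<a<2b .
\end{equation}
The \emph{uncertainty set} $U_i$ is a nonempty compact convex set of scenarios. Unlike in \cite{RG}, the choke price $a$ may be uncertain too. A \emph{market} is a profile $U=(U_1,\dots,U_n)$, and markets carry the Hausdorff metric on coefficients. A market is \emph{finite} if every $U_i$ is the convex hull of finitely many scenarios.

The worst-case price and the worst-case best reply of firm $i$ are
\[
P_i(x)=\min_{p\in U_i}p(x),\qquad f_i(x)=\mathop{\arg\max}_{v\in[0,1]}\ vP_i(v,x_{-i}).
\]
The objective is strictly concave, so $f_i$ is single-valued and jointly continuous in $(x,U_i)$. It does not depend on $x_i$, and it takes values in $(0,1)$ by \eqref{scen}. Truncating prices at zero would not change it. The equilibria are the fixed points of $f=(f_1,\dots,f_n)$. They exist by Brouwer's theorem and are interior.

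An \emph{$\eta$-path} is a solution of one of the systems
\begin{equation}\label{path}
x_i(t+1)-x_i(t)=\alpha_i(t)\big(y_i(t)-x_i(t)\big),\qquad\quad
\dot x_i(t)=\alpha_i(t)\big(y_i(t)-x_i(t)\big),
\end{equation}
whose \emph{targets} $y_i(t)\in[0,1]$ satisfy $|y_i(t)-f_i(x(t))|\le\eta$. In discrete time the \emph{gains} $\alpha_i(t)$ are arbitrary numbers in $[0,1]$. In continuous time they are nonnegative, measurable and locally bounded. We require only that no firm gives up: for each $i$, either the sum (or integral) of $\alpha_i$ diverges, or $y_i(t)-x_i(t)\to0$. It follows that
\begin{equation}\label{lim}
\liminf y_i(t)\le\liminf x_i(t)\le\limsup x_i(t)\le\limsup y_i(t).
\end{equation}
A $0$-path is \emph{damped} if time is continuous or if $\alpha_i(t)+\alpha_j(t)\le1$ for all $i\ne j$ and all $t$. We use the same terms, without the restriction to $[0,1]$, when $f$ is replaced by a map $\Phi$ of $\mathbb R^n$.

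Each $x_i(t)$ is an average of its initial value and of earlier targets. Hence a group of coordinates cannot leave a closed box if its targets lie in the box whenever the group is near the box. This is used repeatedly below.

The class \eqref{path} contains Cournot t\^atonnement, sequential best replies, partial adjustment and continuous best-reply dynamics. It contains adaptive expectations as well: $x_i(t)$ is then the shared forecast of firm $i$'s output, and $f_i(x(t))$ is the actual output. The gains $1/(t+2)$ give fictitious play, which is damped. The tolerance $\eta$ leaves room for small errors and small private differences in forecasts.

Throughout, $|\cdot|$ is the maximum norm. A map $g:[0,1]^d\to[0,1]^d$ is extended to $\mathbb R^d$ by first projecting each coordinate onto $[0,1]$.

\begin{definition}\label{D}
A market \emph{traces} $g$ with precision $\delta$ along a class of paths if there are compact sets $E_0,E_1$, continuous $\mathbb R^d$-valued functions $\varphi_0,\varphi_1$ and a continuous real function $\chi$ as follows (indices are taken modulo $2$). The interior of $E_0$ contains a convex set that $\varphi_0$ maps onto $[0,1]^d$. Every path of the class with $x(0)\in E_k$ has a time $T>0$ such that:
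\begin{itemize}
\item[(a)] $x(T)\in E_{k+1}$ and $|\varphi_{k+1}(x(T))-g(\varphi_k(x(0)))|\le\delta$;
\item[(b)] $(-1)^k\chi(x(t))\ge-1$ for all $t<T$, and $(-1)^k\chi(x(t))\ge2$ for some $t<T$;
\item[(c)] $|\varphi_k(x(t))-\varphi_k(x(0))|\le\delta$ whenever $t<T$ and $(-1)^k\chi(x(t))>1$.
\end{itemize}
\end{definition}

A path starting in $E_0$ is thus divided into \emph{stages} $[t_k,t_{k+1})$, $k\ge0$. The clock $\chi$ oscillates forever, so the path does not converge. Its \emph{readings} $u_k=\varphi_k(x(t_k))$ satisfy
\[
|u_{k+1}-g(u_k)|\le\delta\qquad\text{for all }k\ge0 .
\]

A \emph{continuous process} assigns a path to each initial state, continuously for uniform convergence on bounded time intervals. Its gains may depend on the date and on the history. Let $g_*:[0,1]\to[0,1]$ equal $0$ outside $(0.25,0.75)$, equal $1$ on $[0.35,0.65]$, and be affine on the two remaining intervals.

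\begin{proposition}\label{P1}
Suppose that a market traces $g_*$ with precision $\delta=1/200$ along a class of paths. Then every continuous process with paths in that class is \emph{chaotic}, in the following sense.
\begin{itemize}
\item[(a)] For every sequence $(\omega_k)\in\{0,1\}^{\mathbb N}$, some initial state in $E_0$ gives $u_k<0.45$ whenever $\omega_k=0$ and $u_k>0.55$ whenever $\omega_k=1$.
\item[(b)] If the process is generated by a map or a semiflow, its topological entropy is positive.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P1}]
Choose $\epsilon_0$ such that, between $\epsilon_0$-close states, $\chi$ varies by less than $1$ and $\varphi_0,\varphi_1$ vary by at most $\delta$. Let $x,x'$ be paths from $E_0$ that are $\epsilon_0$-close until the end of stage $k$ of $x$. We claim that
\begin{equation}\label{close}
|u_k-u_k'|\le3\delta .
\end{equation}
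Let $s_j$ be a time in stage $j$ of $x$ at which $(-1)^j\chi\ge2$. For $j\le k$ we have $(-1)^j\chi(x'(s_j))>1$, so at time $s_j$ the path $x'$ is in a stage with the parity of $j$. At time $s_k$ it is therefore in one of the stages $k,k+2,\dots$. If it were beyond stage $k$, the same argument with the paths exchanged would put $x$ beyond stage $k$ before time $s_k$. Hence both paths are in stage $k$ at time $s_k$, and Definition \ref{D}(c) gives \eqref{close}.

To prove (a), note that by \eqref{close} every initial state has a neighborhood on which $u_k$ varies by at most $6\delta=0.03$. Let $I\subset E_0$ be a segment with $u_k\le0.1$ at one end and $u_k\ge0.9$ at the other. Such a segment exists for $k=0$. Divide $I$ into finitely many closed pieces on each of which $u_k$ varies by at most $0.03$.

Put $\beta=0.4$ if $\omega_k=0$, and $\beta=0.8$ otherwise. Starting from the low end, take the first division point with $u_k\ge\beta$ and the last earlier one with $u_k\le\beta-0.2$. On the segment between them, $u_k\in[\beta-0.23,\beta+0.03]$. At its two ends $g_*(u_k)$ takes the values $0$ and $1$, so the construction can be repeated for $k+1$. A point common to these nested segments proves (a).

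To prove (b), note that the path from any point of $E_k$ reaches $(-1)^k\chi\le-2$ in finite time. Nearby paths have completed their first stage by then. By compactness, all stages have length at most some $\bar T$. By (a) and \eqref{close}, there are $2^m$ paths that are pairwise $\epsilon_0$-separated within time $m\bar T$. The entropy is therefore at least $(\log2)/\bar T$.
\end{proof}

\section{The dynamics of the oligopoly game without ambiguity aversion}\label{S3}

A firm that maximizes expected profit under a prior on $U_i$ behaves as if it faced the mean scenario. The benchmark is therefore a market in which each $U_i$ is a singleton. The following is the standard argument for asynchronous contractions, see \cite{CM}.

\begin{proposition}\label{P2}
If every $U_i$ is a singleton, the equilibrium $x^*$ is unique and every $0$-path converges to it.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P2}]
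The best replies are $(a-\sum_j\gamma_jx_j)/(2b)$, so $f$ is a contraction with some modulus $k<1$. By \eqref{lim}, $\limsup|x(t)-x^*|\le k\limsup|x(t)-x^*|$.
\end{proof}

Thus neither the scenarios nor the adjustment rules can generate fluctuations without ambiguity aversion.

\section{The dynamics of the oligopoly game with ambiguity aversion}\label{S4}

Call a continuous map $\Phi:\mathbb R^n\to\mathbb R^n$ \emph{admissible} if no $\Phi_i$ depends on the $i$-th coordinate. Piecewise linear maps are understood to have finitely many pieces. We first show that a little ambiguity can reproduce any such map near an equilibrium.

\begin{proposition}\label{P3}
Let $x^*$ be an equilibrium of a market $U$, and let $\Phi$ be admissible and piecewise linear. For all small $\epsilon>0$ there is a finite market at distance $O(\epsilon)$ from $U$ whose best-reply map satisfies
\[
f(x^*+\epsilon z)=x^*+\epsilon\Phi(z)\qquad\text{for all }z\in Z=[-3,3]^n .
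\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P3}]
Fix $i$. By the minimax theorem there is $p^*\in U_i$, with own slope $b^*$, such that $p^*(x^*)=P_i(x^*)$ and $x_i^*$ is optimal under $p^*$. Thus $p^*(x^*)=b^*x_i^*$. Replace $U_i$ by an inscribed polytope, within distance $\epsilon$, that contains $p^*$.

A piecewise linear function is a difference of convex ones. So write $\Phi_i=G-H$, where $G$ and $H$ are maxima of finitely many affine functions of $z_{-i}$. Choose $M>3$ with $|\Phi_i|<M$ on $Z$, and put
\[
N(z)=\max\{z_i+2H(z),\,-z_i+2G(z)\}=|z_i-\Phi_i(z)|+G(z)+H(z).
\]
Adding a constant to $G$ and $H$, we may assume $N\ge0$ for $|z|\le M$. With $z=(x-x^*)/\epsilon$, define
\[
\widetilde P(x)=p^*(x)-C\epsilon-\kappa\epsilon^2N(z).
\]
The functions $p^*$ and $P_i$ agree at $x^*$ and have Lipschitz constants bounded independently of $\epsilon$. Hence we can fix $C$ so that $\widetilde P\le P_i$ for $|z|\le M$, whatever $\kappa>0$.

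The function $\widetilde P$ is a minimum of finitely many affine functions with coefficients within $O(\epsilon)$ of those of $p^*$. For small $\epsilon$ they satisfy \eqref{scen}. Add them to $U_i$ and take the convex hull. The worst-case price is now $\widetilde P$ for $|z|\le M$, and the marginal profit off the kink is
\[
\widetilde P(x)-b^*x_i-\kappa\epsilon x_i\,\mathrm{sign}(z_i-\Phi_i(z)).
\]
We have $|\widetilde P(x)-b^*x_i|\le C'\epsilon+O(\kappa\epsilon^2)$, with $C'$ independent of $\kappa$. Fix $\kappa>2C'/x_i^*$. For small $\epsilon$, the marginal profit is positive below $z_i=\Phi_i(z)$ and negative above it. By concavity this point is the global maximizer.
\end{proof}

The proof needs only positive coefficients and an interior equilibrium. If \eqref{scen} is relaxed accordingly, the constructions below also apply near the homogeneous-product oligopoly of \cite{Theo}.

It remains to construct maps $\Phi$ whose behavior does not depend on the gains. We write
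\[
\clip(v;s,t)=\max\{s,\min\{v,t\}\},\qquad R(v;s,t)=\clip\Big(\frac{v-s}{t-s};0,1\Big),
\]
and $m(X)=\min\{X_1,X_2\}$ for $X\in\mathbb R^2$. Firms not needed in a construction receive $\Phi_i=0$ and remain in $-1\le z_i\le1$.

\subsection{The dynamics under arbitrary gains}

\begin{theorem}\label{T1}
Let $g:[0,1]^d\to[0,1]^d$ be continuous, let $\delta>0$ and let $n\ge6d+4$. There is an open and dense set of markets each of which, for some $\eta>0$, traces $g$ with precision $\delta$ along all $\eta$-paths. In particular, for $n\ge10$ there is an open and dense set of markets in which every continuous process with sufficiently small errors is chaotic.
\end{theorem}

Two groups of firms act as registers. While one keeps a value $u$, the other moves to $g(u)$. Two further pairs of firms act as switches. The first flips after the new value has been written, and the second flips after the firms that store it have come to agree.

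\medskip
\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the map.} Assume $\delta<1$ and put $\theta=\delta/3$. Choose $h\le\theta/8$, with $1/h$ an integer, such that $|u-v|\le10h$ implies $|g(u)-g(v)|\le\theta/3$. Put $\eta_0=h/5$. Let $r$ equal $kh$ on $[kh-h/4,kh+h/4]$ for each $k\in\mathbb Z$, and be affine in between. It acts on vectors coordinatewise, and $|r(v)-v|\le h/4$.

The state consists of registers $A=(A_1,A_2,A_3)$ and $B=(B_1,B_2,B_3)$, with entries in $\mathbb R^d$ and means $\bar A,\bar B$, and of switches $V,W\in\mathbb R^2$. Define
\begin{align*}
\lambda(V)&=R(m(V);\tfrac14,\tfrac12), & c(A,B)&=1-R\big(\max_i|A_i-g(\bar B)|;\theta,2\theta\big),\\
\mu(V)&=R(m(V);\tfrac12,\tfrac34), & s(A)&=1-R(\diam A;3h,4h),\\
\xi_A&=\lambda(W)(1-\lambda(-V)), & v&=\mu(-W)c(B,A)-\mu(W)c(A,B),\\
\xi_B&=\lambda(-W)(1-\lambda(V)), & w&=\mu(V)s(B)-\mu(-V)s(A).
\end{align*}
With $i,j,k$ denoting distinct indices, the components of $\Phi$ are
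\begin{align*}
A_i&\mapsto \xi_A\,g(\bar B)+(1-\xi_A)\,r\big(\tfrac12(A_j+A_k)\big), & V_i&\mapsto\clip(4V_j+6v;-1,1),\\
B_i&\mapsto \xi_B\,g(\bar A)+(1-\xi_B)\,r\big(\tfrac12(B_j+B_k)\big), & W_i&\mapsto\clip(4W_j+6w;-1,1).
\end{align*}
This map is admissible and commutes with $\sigma(A,B,V,W)=(B,A,-V,-W)$. We study its $\eta_0$-paths.

\emph{Step 2: registers and switches.} A \emph{block} is a product of intervals $[jh-h/4,kh+h/4]$, and its \emph{core} is the product of the intervals $[jh,kh]$. The map $r$ sends a block into its core, and $\eta_0<h/4$. Hence a block that contains the three entries of $A$ keeps them, as long as at each time either $\xi_A=0$ or $g(\bar B)$ is in the core. The same holds for $B$. A set of diameter $D$ lies in a block of diameter at most $D+3h$.

We restrict attention to the invariant box in which register coordinates lie in $[-1-h/4,2+h/4]$ and switch coordinates lie in $[-5/4,5/4]$. Call $V$ \emph{up} if $m(V)\ge1/4$, and \emph{down} if $-V$ is up. If $V$ is up and $v\ge0$, both its targets are within $\eta_0$ of $1$. So $V$ stays up while $v\ge0$, and if this lasts forever then eventually $m(V)>3/4$. If $v=1$ from some time on, then $V$ is eventually up whatever its initial state. The same statements hold with signs reversed, and for $(W,w)$.

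\emph{Step 3: one stage.} Let $E_0$ be the part of the box where $V$ and $W$ are up and $\diam B\le7h$. Put
\[
E_1=\sigma E_0,\qquad\varphi_0=\bar B,\qquad\varphi_1=\bar A,\qquad\chi=2\lambda(W)-2\lambda(-W).
\]
The states with $A=0$, $B_1=B_2=B_3\in[0,1]^d$ and $V=W=(1,1)$ form the required convex set. By symmetry it suffices to consider a path from $E_0$. Let $u=\bar B(0)$. Let $\tau$ be the first time at which $V$ is down, and $T$ the first time at which $W$ is down.

Before $T$ we have $\xi_B=0$, $\chi\ge0$ and $v=-\mu(W)c(A,B)\le0$. Thus, up to time $T$,
\begin{equation}\label{hold}
|\bar B-u|\le10h\le\delta,\qquad |g(\bar B)-g(u)|\le\theta/3 .
\end{equation}
Before $\tau$ we have $w\ge0$, so $W$ is up until time $\tau$ included.

Suppose that $\tau=\infty$. Then eventually $\mu(W)=\xi_A=1$. By \eqref{lim} and \eqref{hold}, eventually $|A_i-g(\bar B)|\le2\theta/3+2\eta_0\le\theta$ for all $i$. So $v=-1$ from some time on and $V$ goes down, a contradiction. Hence $\tau$ is finite and $\tau<T$.

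Since $V$ did not stay up, $v<0$ at some time before $\tau$. At that time $m(W)>1/2$, so $\chi=2$. Also $c(A,B)>0$, so every $A_i$ is within $7\theta/3$ of $g(u)$. The cube of that radius about $g(u)$ lies in the core of a block whose points are within $3\theta$ of $g(u)$. By Step 2 and \eqref{hold}, every $A_i$ stays within $3\theta=\delta$ of $g(u)$ up to time $T$.

From $\tau$ to $T$ the switch $V$ stays down, because $v\le0$. Suppose that $T=\infty$. Then eventually $\mu(-V)=1$ and $\xi_A=0$. The target of each $A_i$ is then within $h/2$ of the mean of the other two entries. Property \ref{A1} in \ref{App} gives $\limsup\diam A\le2h$. So $w=-1$ from some time on and $W$ goes down, a contradiction.

Thus $T$ is finite, and $w<0$ at some earlier time. At that time $m(-V)>1/2$ and $\diam A<4h$. The first inequality persists up to $T$, so $\xi_A=0$ on this interval and $\diam A(T)\le7h$. Therefore the state at time $T$ lies in $E_1$, and all conditions of Definition \ref{D} hold.

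\emph{Step 4: markets.} Approximate $\Phi$ within $\eta_0/3$ on $Z$ by an admissible piecewise linear map. By Proposition \ref{P3}, this map is realized at some scale $\epsilon$ by a market arbitrarily close to any given one. On a neighborhood of that market, best replies change by less than $\epsilon\eta_0/3$. For markets in this neighborhood, paths with $\eta=\epsilon\eta_0/3$ are $\eta_0$-paths of $\Phi$ in the coordinates $z$ while they are in $Z$. Those starting in the box of Step 2 never leave it. The union of all these neighborhoods is the required open and dense set. The last assertion follows from Proposition \ref{P1}.
\end{proof}

For fixed $g$ and $\delta$, ambiguity of order $\epsilon$ around a benchmark market produces fluctuations of order $\epsilon$. This order cannot be improved. By the minimax theorem, each worst-case best reply is a best reply under some scenario, so $f$ is within $O(\epsilon)$ of the benchmark contraction. The proof of Proposition \ref{P2} then gives $\limsup|x(t)-x^*|=O(\epsilon)$ for every $0$-path.

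\subsection{The dynamics with four firms}

\begin{theorem}\label{T2}
Let $g:[0,1]\to[0,1]$ be continuous, let $\delta>0$ and let $n\ge4$. There is a dense set of finite markets that trace $g$ with precision $\delta$ along all damped paths. Moreover, $x(T)$ can be taken in the interior of $E_{k+1}$. In particular, there is a dense set of finite markets in which every continuous process with damped paths is chaotic.
\end{theorem}

There is now no room for separate switches. Each of two pairs of firms stores a number in the difference of its outputs and signals its progress through their mean. The key is a hand-over during which all four outputs move monotonically.

\medskip
\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the map.} Approximate $g$, rescale its argument and its values by $1/50$, and reduce $\delta$ accordingly. We may then assume that $g:\mathbb R\to[0,1/50]$ is piecewise linear. Fix $K\ge4$ at least twice its Lipschitz constant. Fix $\theta>0$ with $K\theta\le1/1000$ and $12K\theta\le\delta$. Put $g_1=g$ and $g_2=-g$.

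For $X\in\mathbb R^2$ let $S(X)=(X_1+X_2)/2$ and $D(X)=(X_1-X_2)/2$. With $\{i,j\}=\{1,2\}$, define
\begin{align*}
L(X)&=1-20\theta\,R(m(X);0.1,0.5)-(2-20\theta)\,R(S(X);1-2\theta,1-\theta),\\
C_i(Y)&=1+g_i(D(Y))+K\big(1-20\theta-S(Y)\big),\\
\ell(v,Y)&=\clip\big(10v;-L(Y),L(-Y)\big),\\
\Psi_i(X,Y)&=\clip\big(2\ell(X_j,Y)-X_j;-C_i(-Y),C_i(Y)\big).
\end{align*}
Both clipping intervals are nonempty: $L$ takes values in $[-1,1]$, one of $L(\pm Y)$ equals $1$, and $C_i(Y)+C_i(-Y)>0$. The functions $L$ and $C_i$ are nonincreasing in each coordinate, and $\Psi$ is odd. The map
\[
\Phi(X,Y)=\big(\Psi(X,Y),\Psi(Y,-X)\big)
\]
is admissible and piecewise linear. It commutes with $\rho(X,Y)=(-Y,X)$.

Let $E$ be the compact set defined by
\begin{gather*}
|D(Y)|\le0.04,\qquad S(Y)\le1+\theta,\qquad L(Y)\le0.8,\\
-0.8\le S(X)\le0.7,\qquad -1.7\le X_i\le1+g_i(D(Y))-16K\theta\quad(i=1,2).
\end{gather*}
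The condition on $L(Y)$ implies $S(Y)>1-2\theta$. The set $E$ lies in the region $\Omega$ given by
\[
-1.7\le X_i\le1.1,\qquad-0.8\le S(X)\le1,\qquad Y_i\le1.1,\qquad 0.75\le S(Y)\le1+\theta .
\]
On $\Omega$ we have $Y_i\ge0.4$, $C_i(X)>0.9$, $C_i(Y)>0.9$, $C_i(-X)>1.7$ and $C_i(-Y)>7$. So on and near $\Omega$ the targets are
\begin{equation}\label{targ}
X_i\mapsto\min\{2\ell(X_j,Y)-X_j,\ C_i(Y)\},\qquad Y_i\mapsto\max\{2L(X)-Y_j,\ -C_i(X)\},
\end{equation}
with $\ell(v,Y)=\clip(10v;-L(Y),1)$.

Damping is used through the following observation. If a pair $Y$ has targets $2l-Y_j$, both its coordinates move in the direction of $l-S(Y)$, and $S(Y)$ moves towards $l$ without overshooting. Larger or smaller targets give the corresponding one-sided bound on $S(Y)$. Whenever both coordinates move in the same direction, $|\Delta D|\le|\Delta S|$.

Consider a damped path from $E$, and put $u=D(Y(0))$ and $q=1-S(Y)$. Let $\tau$ be the first time with $S(X)\ge1-2\theta$, and $T$ the first time with $S(Y)\le0.75$. Steps 2 and 3 are written in discrete time and do not use \eqref{lim}. Their estimates also hold in continuous time: since $\Phi$ is Lipschitz, a path is a locally uniform limit of Euler polygons with damped steps.

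\emph{Step 2: the approach, $t\le\tau$.} We establish the following bounds while the path is in $\Omega$. They show in turn that it stays there up to time $\tau$.

Once $m(X)\ge0.1$, both targets of $X$ are at least $0.9$, so $\min\{m(X),0.9\}$ does not decrease. Hence $L(X)$ is nonincreasing in time. Before $\tau$ it lies in $[1-20\theta,1]$, and the targets of $Y$ are $2L(X)-Y_j$.

It follows that $Y$ has a rising phase, possibly empty, in which $S(Y)<L(X)$ and $S(Y)$ gains at most $2\theta$. From the first time at which $S(Y)\ge L(X)$, this inequality persists and both coordinates of $Y$ are nonincreasing. Consequently $-\theta\le q\le20\theta$ and $|D(Y)-u|\le2\theta+q$. This gives
\begin{equation}\label{caps}
K(q/2-21\theta)\le C_i(Y)-1-g_i(u)\le K(3q/2-19\theta).
\end{equation}
In the rising phase $q\le2\theta$, so $C_i(Y)\le1+g_i(u)-16K\theta$. Afterwards $C_i(Y)$ is nondecreasing in time. Therefore
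\begin{equation}\label{upper}
X_i\le\max\{1+g_i(u)-16K\theta,\ C_i(Y)\}\le1+g_i(u)+11K\theta .
\end{equation}
Also $S(X)\le1$, because the target of $X_i$ is at most $2-X_j$.

The lower bounds on $X$ need checking only while $m(X)<0.1$. During that time $L(X)=1$, so $S(Y)$ moves towards $1$ and $L(Y)\le0.8$ persists. The target of $X_i$ is then at least $-1.6-X_j$, and it is at least $0.9$ if $X_j\ge0.1$. Thus $S(X)\ge-0.8$ and $X_i\ge-1.7$ persist.

If $q\ge10\theta$, the rising phase is over, $m(X)\ge0.1$, and \eqref{caps}--\eqref{upper} give
\begin{equation}\label{mono}
m(X)\ge0.1,\qquad S(X)\le1,\qquad X_i\le C_i(Y)\ \ (i=1,2),\qquad S(Y)\ge L(X).
\end{equation}
If $q<10\theta$, they give $S(X)\le1-4K\theta<1-2\theta$. Hence \eqref{mono} holds at time $\tau$, if $\tau$ is finite. At that time \eqref{upper} also gives $|D(X)-g(u)|\le11K\theta+2\theta$.

\emph{Step 3: the hand-over, $\tau\le t\le T$.} At a point of $\Omega$ satisfying \eqref{mono}, formula \eqref{targ} shows that both coordinates of $X$ move weakly up and both coordinates of $Y$ move weakly down. Moreover, $S(X)$ does not pass $1$, and $S(Y)$ does not pass the current value of $L(X)$. These movements weakly raise $C_i(Y)$ and weakly lower $L(X)$. So \eqref{mono} is preserved.

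After $\tau$, the mean $S(X)$ can gain at most $2\theta$. Hence the path stays in $\Omega$ before $T$, and $D(X)$ varies by at most $2\theta$ on $[\tau,T]$. On this interval,
\begin{equation}\label{acc}
|D(X)-g(u)|\le11K\theta+4\theta\le12K\theta\le\delta .
\end{equation}

\emph{Step 4: the stage ends.} Suppose that $T=\infty$. Then $Y$ is eventually monotone and converges. If $m(X)<0.1$ forever, \eqref{lim} gives $S(Y)\to1$. So eventually $L(Y)=-1$ and both targets of $X$ are at least $0.9$, contradicting \eqref{lim}. Hence eventually $m(X)>0.5$ and $L(X)\le1-20\theta$. By \eqref{lim}, eventually $q\ge10\theta$, so \eqref{mono} holds whether or not $\tau$ is finite.

The path thus converges monotonically, and by \eqref{lim} its limit is a fixed point of \eqref{targ}. There $S(Y)=L(X)\le1-20\theta$, so $C_1(Y)+C_2(Y)\ge2$. If $S(X)<1$, then $X_i=C_i(Y)$ for both $i$, which is impossible. Thus $S(X)=1$ and $S(Y)=L(X)=-1$. This contradicts $S(Y)\ge0.75$.

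\emph{Step 5: the next stage.} Let $(X',Y')=(-Y(T),X(T))$ and $u'=D(Y')$. We check that all inequalities defining $E$ hold strictly. By \eqref{mono} and \eqref{acc},
\[
|u'|\le0.032,\qquad S(Y')\le1,\qquad L(Y')\le S(Y(T))\le0.75 .
\]
On $[\tau,T]$ we have $S(X)\ge1-2\theta$ and $|D(X)-u'|\le2\theta$, so $C_i(X)\le1+g_i(u')-17K\theta$. By \eqref{targ},
\[
-1.1\le X_i'\le1+g_i(u')-17K\theta .
\]
Finally, one damped step changes $S(Y)$ by at most $1.1$, so $-0.75\le S(X')\le0.35$. Thus the state at time $T$ lies in the interior of $\rho^{-1}E$.

Put $E_0=E\cup(-E)$, $E_1=\rho^{-1}E_0$, and
\[
\varphi_0=\tfrac12(|Y_1|-|Y_2|),\qquad\varphi_1=\tfrac12(|X_1|-|X_2|),\qquad\chi_0=|S(Y)|-|S(X)| .
\]
The required convex set is given by $X=0$, $S(Y)=1$ and $0\le D(Y)\le1/50$.

Before $T$ we have $\chi_0\ge-1/4$. If $\chi_0>1/4$, then $t<\tau$, so $|\varphi_0-u|\le22\theta\le\delta$. One damped step changes $S(X)$ by at most $1.4$. Hence at the first time with $S(X)\ge-0.7$ we have $|S(X)|\le0.7$, and so $\chi_0\ge0.3-20\theta>0.29$. Let $\chi$ be an odd, continuous, strictly increasing function of $\chi_0$ that takes the value $1$ at $1/4$ and the value $2$ at $0.29$. By the symmetry $\rho$, all conditions of Definition \ref{D} hold. These paths remain in $[-2,2]^n$, so Proposition \ref{P3} gives the dense set of markets. The last assertion follows from Proposition \ref{P1}.
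\end{proof}

\subsection{Uncoupled dynamics and the number of firms}

Movement towards best replies need not be assumed. Following \cite{HM03}, an \emph{uncoupled dynamic} assigns to each finite market a system
\[
\dot x_i=G_i(x;U_i),\qquad i=1,\dots,n,
\]
in which the rule of firm $i$ may depend on all outputs but only on its own uncertainty set. We require that $G$ is Lipschitz in $x$, that $[0,1]^n$ is forward invariant, and that the rest points are exactly the equilibria. The dependence on $U_i$ is unrestricted.

\begin{theorem}\label{T3}
We have the following cases.
\begin{itemize}
\item[(i)] For $n\ge4$, there is a dense set of finite markets in each of which every uncoupled dynamic has positive topological entropy. An uncoupled dynamic that is jointly continuous in $(x,U)$ has positive entropy on an open and dense subset of the finite markets.
\item[(ii)] For $n\le3$, there is an uncoupled dynamic with zero topological entropy in every finite market.
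\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider (i). Take the markets constructed in Theorem \ref{T2} for $g_*$ and precision $1/400$. By Property \ref{A2} in \ref{App}, $G_i$ has the sign of $f_i-x_i$ at interior states. Since $G_i$ is Lipschitz, $G_i=\alpha_i(f_i-x_i)$ there, with $\alpha_i$ nonnegative and bounded.

Steps 2, 3 and 5 of the preceding proof keep a trajectory from $E_0\cup E_1$ in a compact set of interior states, whether or not its stages end. If $\int\alpha_i\,dt<\infty$, the uniformly continuous function $G_i(x(t))$ is integrable and so tends to zero. By compactness, $f_i-x_i\to0$. The trajectory is therefore a damped path, and the proof of Proposition \ref{P1}, which uses only these trajectories, gives positive entropy.

Now let $G$ be jointly continuous. Each trajectory from $E_k$ reaches the interior of $E_{k+1}$ in finite time. By continuous dependence and a finite cover of $E_k$, the flow of every sufficiently close market satisfies Definition \ref{D} with precision $1/200$, and with $1.1$ and $1.9$ in place of the thresholds $1$ and $2$. After reparametrizing $\chi$, Proposition \ref{P1} applies again. This proves (i).

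Consider (ii). In a finite market, $f_i(x)$ is either the optimum under one of the listed scenarios or a point where two of them with different own slopes cross. So $f_i$ is a continuous selection from finitely many affine functions, and it has a least Lipschitz constant $\Lambda_i$ that depends only on $U_i$. We use the theorem of \cite{Young} that a continuous flow on a compact surface has zero topological entropy. By extension to the sphere, it applies to compact invariant sets of Lipschitz planar vector fields. This settles $n\le2$, with $\dot x=f(x)-x$.

For $n=3$ take
\[
\dot x_i=\frac{f_i(x)-x_i}{1+\Lambda_i}\quad(i=1,2),\qquad\dot x_3=5(1+\Lambda_3)\big(f_3(x)-x_3\big).
\]
This is an uncoupled dynamic. For two solutions, let $w$ be the distance between their first two coordinates and $v$ the distance between their third coordinates. Put $k=2(1+\Lambda_3)$. Almost everywhere on the set of times where $v>kw$,
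\[
|\dot w|\le v,\qquad\dot v\le\tfrac52k(\Lambda_3w-v)\le-\tfrac54kv,\qquad\text{so}\qquad\frac{d}{dt}(v-kw)\le-\frac k4(v-kw).
\]
A positive value of $v-kw$ would therefore grow without bound in backward time. Hence $v\le kw$ for any two points of the global attractor, which consists of the complete bounded trajectories.

The attractor thus lies in the graph of a Lipschitz function $x_3=\psi(x_1,x_2)$. Extending $\psi$ and substituting it in the first two equations, we see that the flow on the attractor is conjugate to a Lipschitz planar flow on a compact invariant set. Its entropy is zero. Since the attractor carries all the entropy of the semiflow, this proves (ii).
\end{proof}

The threshold is the same as in \cite{Theo}, but its meaning is different. There, a fourth firm destabilizes one rule, and slower adjustment restores convergence. Here, with a fourth firm, no uncoupled dynamic can rule out chaos.

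\section{Conclusions}\label{S5}

We have shown that chaos can be a property of an oligopoly game itself. In markets where all the adjustment processes considered converge under expected profit maximization, arbitrarily small ambiguity can make all continuous ones chaotic. With ten or more firms this happens in an open and dense set of markets. For uncoupled dynamics, four is exactly the number of firms at which chaos becomes unavoidable.

Three questions remain open. The first is whether ten can be lowered to four in Theorem \ref{T1}, where one open set of markets serves all gains. The second is for which rules a set of initial conditions of positive measure has a positive Lyapunov exponent. Our results give tracing on an open set and positive topological entropy, but they do not exclude attracting cycles. The third is whether the results extend to firms that hold widely different private forecasts of the same competitor.

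\appendix
\section{}\label{App}

The first property shows that three firms that follow one another's mean come to agree, whatever their gains.

\begin{property}\label{A1}
Let $x_1,x_2,x_3$ be bounded coordinates of a path whose targets satisfy $|y_i-(x_j+x_k)/2|\le e$ from some time on, for $\{i,j,k\}=\{1,2,3\}$. Then $\limsup\diam\{x_1,x_2,x_3\}\le4e$.
\end{property}

\begin{proof}[Proof of Property \ref{A1}]
Let $\Delta$ be the diameter and $\bar\Delta$ its upper limit. For $i\ne j$, each of $y_i-x_j$, $x_i-y_j$ and $y_i-y_j$ is at most $\Delta/2+2e$. In discrete time, the next value of $x_i-x_j$ is a convex combination of these three numbers and of $x_i-x_j$, the last with weight $(1-\alpha_i)(1-\alpha_j)$. In continuous time,
\[
\frac d{dt}(x_i-x_j)\le(\alpha_i+\alpha_j)\big(\Delta/2+2e-(x_i-x_j)\big).
\]
If the total gain of $i$ or of $j$ is infinite, it follows that $\limsup(x_i-x_j)\le\bar\Delta/2+2e$. Otherwise $y_i-x_i$ and $y_j-x_j$ tend to zero, and the same bound follows from the bound on $y_i-y_j$. Hence $\bar\Delta\le\bar\Delta/2+2e$.
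\end{proof}

The second property uses the device of \cite{HM03} of changing the competitors' payoffs while keeping one player's payoff fixed.

\begin{property}\label{A2}
For every uncoupled dynamic and every interior state $x$, the numbers $G_i(x;U_i)$ and $f_i(x)-x_i$ have the same sign, and one vanishes only if the other does.
\end{property}

\begin{proof}[Proof of Property \ref{A2}]
If $0<x_j<1$, some single scenario makes $x_j$ the best reply of firm $j$ at $x$. Indeed, take $b=1$, small $\gamma_k>0$ and $a=2x_j+\sum_{k\ne j}\gamma_kx_k$.

Let $x$ be interior with $x_i=f_i(x)$. Giving all competitors such scenarios makes $x$ an equilibrium, so $G_i(x;U_i)=0$. By continuity $G_i$ vanishes on the whole graph of $f_i$. This holds for every firm and every finite uncertainty set.

Now let $x_{-i}$ be interior and let $x_i\in[0,1]$ differ from $f_i(x)$. Choose the competitors' scenarios in the same way. Then $G_j(x;U_j)=0$ for $j\ne i$, but $x$ is not an equilibrium, so $G_i(x;U_i)\ne0$. As a function of $x_i$, therefore, $G_i$ vanishes only at $f_i(x)$. Forward invariance gives $G_i\ge0$ at $x_i=0$ and $G_i\le0$ at $x_i=1$, which determines the sign on both sides.
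\end{proof}

\end{document}
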